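\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace,booktabs}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\OPT}{OPT}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\kzC}{\textsc{$(k,z)$-Clustering}\xspace}

\title{A Simpler Black-box Reduction\\ from Robust to Vanilla Clustering Coresets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
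\maketitle

\begin{abstract}
Jiang and Lou [ICALP'25] showed that any coreset algorithm for vanilla \kzC can be converted, as a black box, into one for \kzC with $m$ outliers. We give a short, self-contained proof of their theorem, with slightly better parameters. If the vanilla algorithm has size $N(d,k,\eps^{-1})$ in $\R^d$, then one call to it yields a robust $\eps$-coreset of size $N(d,k,O(\eps^{-1}))+2^{O(z)}km\eps^{-1}$, or alternatively of size $N(d,O(k\log 2k),O(\eps^{-1}))+O_z(m\eps^{-2z}\log^z 2k)$.

The second bound is the hard one. Like Jiang and Lou, we move groups of points far apart before making the call. We observe that the resulting coreset then remains accurate when some of the groups are deleted. Robustness follows by looking, in each group, at the outliers or the inliers, whichever are fewer. This replaces the longest argument of the original proof, and it needs neither a preliminary size reduction nor an external partition theorem.
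\end{abstract}

\section{Introduction}

In \kzC, we are given a dataset $X$ in a metric space $(V,\dist)$ and look for a set $C$ of $k$ centers that minimizes
\[
  \cost(X,C):=\sum_{x\in X}\dist^z(x,C).
\]
The cases $z=1$ and $z=2$ are $k$-\textsc{Median} and $k$-\textsc{Means}. A few noisy points can dominate this sum, so the \emph{robust} version~\cite{CKMN01} leaves out the $m$ points farthest from $C$. We write $\cost^{(m)}(X,C)$ for what remains, and call the case $m=0$ \emph{vanilla}.

An $\eps$-coreset~\cite{HM04} is a weighted subset of $X$ on which every $C$ has the same cost as on $X$, up to a factor $1\pm\eps$. Vanilla coresets of size near-linear in $k$ are known in many metric spaces~\cite{CSS21,CLSS22}. Robust coresets came more slowly. The first construction was exponential in $k+m$~\cite{FS12}, and later ones had size $O(m)$ plus a term cubic~\cite{HJLW23} or quadratic~\cite{HLLW25} in $k$.

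Jiang and Lou~\cite{JL25} reached near-linear dependence on $k$ by a reduction that accepts an \emph{arbitrary} vanilla algorithm. Such a reduction carries every improvement for vanilla coresets over to robust ones, and it preserves determinism. Their proof is long, and to our knowledge it is the only one. The purpose of this paper is to give a short one.

\subsection{Our Results}

We prove the main theorem of~\cite{JL25} in the following form. Here $O_z$ hides a factor $2^{O(z\log 2z)}$.

\begin{theorem}[Euclidean case]\label{thm:main}
Suppose that some algorithm computes, for every dataset in $\R^d$, a vanilla $\eps$-coreset for \kzC with at most $N(d,k,\eps^{-1})$ points. Then, for every dataset in $\R^d$, one can compute an $\eps$-coreset for \kzC with $m$ outliers of size at most
\[
 \min\Big\{N\big(d,k,O(\eps^{-1})\big)+2^{O(z)}km\eps^{-1},\;\;
 N\big(d,O(k\log 2k),O(\eps^{-1})\big)+O_z\big(m\eps^{-2z}\log^z 2k\big)\Big\}.
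\]
The first bound is Theorem~\ref{thm:one} and the second is Theorem~\ref{thm:two}.
\end{theorem}

The first bound is that of~\cite[Theorem~1.1]{JL25}. In the second, every parameter is at most the corresponding one there (see Table~\ref{tab:compare}), so Theorem~\ref{thm:main} implies their theorem. As in~\cite{JL25}, both reductions are deterministic once an approximate solution is given, and both are proved for general metrics. We do not revisit their streaming results.

\begin{table}[ht]
\centering\small
\caption{\small The second reduction in $\R^d$.}\label{tab:compare}
\begin{tabular}{lllll}
\toprule
reference & vanilla calls & dimension & centers in the call & additional points\\
\midrule
\cite{JL25} & $2$ & $d+1$ & $O(k\log^2(km\eps^{-1}))$ & $O_z(m\eps^{-2z}\log^z(km\eps^{-1}))$\\
this paper & $1$ & $d$ & $O(k\log 2k)$ & $O_z(m\eps^{-2z}\log^z 2k)$\\
\bottomrule
\end{tabular}
\end{table}

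\subsection{Technical Overview}

Take $z=1$. Both reductions start from an approximate solution $A$ with $O(k)$ centers. The few points far from $A$ go directly into the coreset, and the others form $O(k)$ \emph{cells} of small radius.

\paragraph{First Reduction: Large Cells Hide Their Outliers}
A point in a cell of size $\Omega(m/\eps)$ accounts for only an $O(\eps/m)$ fraction of the robust cost. Outliers in such cells are therefore negligible, and we can afford to keep all the other cells. This is the argument of Jiang and Lou, with shorter bookkeeping.

\paragraph{Second Reduction: The Original Route}
Jiang and Lou form groups of diameter about $\eps\OPT/m$ and move them far apart, which forces the vanilla coreset to give each group nearly its correct weight. Back in the original space, they retain two facts: the sample is a vanilla coreset, and it preserves the sizes of the groups. Deducing robustness from these facts is the bulk of their proof~\cite[Section~4.2]{JL25}. It places auxiliary centers on outliers to cancel their cost, but these centers also attract inliers. Controlling this takes an iterative matching of outliers to inliers, a covering of the unmatched outliers, and a comparison of two differences of costs.

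\paragraph{Second Reduction: Querying the Groups Separately}
While the groups are apart, a center placed in one group attracts nothing from any other. So we place the auxiliary centers \emph{before} returning to the original space. One center inside a group makes its cost negligible and affects nothing else. The coreset thus stays accurate after we delete any groups with $O(m)$ points in total.

Now fix the number of outliers in each group, and delete the groups in which the outliers are the majority. The robust cost is the vanilla cost of the surviving groups, minus the cost of their outliers, plus the cost of the inliers of the deleted groups. The two corrections involve weight at most $m$. Up to $\eps\OPT/m$ per unit, their cost depends only on which groups this weight lies in. Hence they are nearly the same for the data and for the coreset.

It remains to choose the groups so that a query center has to be copied into only a few of them. Jiang and Lou apply the sparse partition theorem of~\cite{JLNRS05} to the data points. This costs $\log|X|$ factors, so they first shrink the dataset with their first reduction. We partition the $O(k)$ points of $A$ instead, by plain ball growing, and the first reduction is no longer needed.

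\subsection{Related Work}

The decomposition into cells, the separation and reweighting of groups, and the use of a sparse partition together with one distant center per cell all come from~\cite{JL25}. Ball growing is the classical method of Awerbuch and Peleg~\cite{AP90} and Linial and Saks~\cite{LS93}.

Two later papers obtain smaller robust coresets by analyzing particular sampling schemes. Huang, Jiang, Li and Wu~\cite{HJLW26} combine exact cluster weights with an \emph{indexed-subset cost approximation}, which they establish by chaining. Our condition~\eqref{eq:subset} is a weak form of that property. Huang, Li and Wu~\cite{HLW26} determine the optimal Euclidean size up to logarithmic factors. Their analysis also classifies clusters by whether they retain half of their weight. Our contribution is to see that an arbitrary vanilla algorithm already provides~\eqref{eq:subset} on separated groups, and that this condition gives robustness in a few lines. An outlier term of $km/\eps$, up to logarithmic factors, was also obtained through sensitivities in~\cite{ILWW25}.

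\section{Preliminaries}

Fix a metric space $(V,\dist)$, an $n$-point dataset $X\subseteq V$, a real $z\ge1$, and integers $1\le k\le n$ and $m\ge1$. We assume that $\eps$ is below a small absolute constant and prove error bounds of $O(\eps)$. The hidden constants are absolute, so rescaling $\eps$ gives the stated theorems. We often use $(1\pm\eps/z)^z=1\pm O(\eps)$.

\paragraph{Weighted Sets and Coresets}
For a weighted set $T$, let $\cost(T,C):=\sum_{x\in T}w_T(x)\dist^z(x,C)$. Unweighted sets have unit weights. For real $h\ge0$, let $\cost^{(h)}(T,C)$ be the least cost obtainable by removing weight at most $h$ from $T$, possibly fractionally. Let $\OPT:=\inf_{|C|\le k}\cost^{(m)}(X,C)$.

\begin{definition}[Coresets]
A weighted subset $S\subseteq X$ is a \emph{robust $\eps$-coreset} if
\[
\cost^{(h)}(S,C)\in(1\pm\eps)\cost^{(h)}(X,C)
\]
for every set $C$ of at most $k$ centers and every real $0\le h\le m$. It is a \emph{vanilla $\eps$-coreset} for $k$ centers if this holds for $h=0$.
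\end{definition}

\paragraph{Tri-criteria Approximation}
As in~\cite{JL25}, the reductions receive a set $A$ with $|A|\le\beta k$ and $\cost^{(\gamma m)}(X,A)\le\alpha\OPT$, where $\alpha=2^{O(z)}$ and $\beta,\gamma=O(1)$. The best $k$-subset of $X$ qualifies with $(\alpha,\beta,\gamma)=(2^z,1,1)$, because moving each center to the nearest inlier it serves at most doubles the distance of each inlier. Efficient algorithms for finding a suitable $A$ appear in~\cite{BVX19,FKRS19}. We set
\[
  \Phi:=\cost^{(\gamma m)}(X,A)/\alpha\le\OPT .
\]

\paragraph{Far Points and Cells}
Given $\delta>0$, let $r:=(\delta\Phi/m)^{1/z}$ and $F:=\{x\in X:\dist(x,A)>r\}$. Assign each point of $X\setminus F$ to a nearest $a\in A$, and call the set $P_a$ of points assigned to $a$ a \emph{cell}. We have
\begin{equation}\label{eq:far}
  |F|\le\gamma m+\alpha m/\delta .
\end{equation}
Otherwise, any removal of weight $\gamma m$ would leave weight more than $\alpha m/\delta$ in $F$, at a cost exceeding $\alpha\Phi$.

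\paragraph{Splitting the Outlier Budget}
Both reductions partition $X$ into $Y_0,\dots,Y_\ell$ and output $S=S_0\cup\dots\cup S_\ell$, where $S_0=Y_0$ and each $S_i$ is a weighted subset of $Y_i$. For a set $C$ of at most $k$ centers and \emph{budgets} $h_0,\dots,h_\ell\ge0$ with $\sum_ih_i\le m$, put
\[
  U:=\sum_{i=0}^{\ell}\cost^{(h_i)}(Y_i,C),\qquad U':=\sum_{i=0}^{\ell}\cost^{(h_i)}(S_i,C).
\]
Note that $U\ge\cost^{(m)}(X,C)\ge\Phi$.

\begin{fact}\label{fact:split}
If $|U'-U|\le\eta U$ for all $C$ and all budgets, then $S$ is a robust $\eta$-coreset.
\end{fact}
\begin{proof}
The values $\cost^{(h)}(X,C)$ and $\cost^{(h)}(S,C)$ are the minima of $U$ and $U'$ over the budgets with sum $h$.
\end{proof}

\section{Reduction I: Large Cells}

\begin{theorem}\label{thm:one}
Given $X$ and $A$, a robust $\eps$-coreset can be computed with one call to a vanilla algorithm on $V$, for $k$ centers and accuracy $\Theta(\eps)$, and $\tilde O(nk)$ further operations. It has at most $2^{O(z)}km\eps^{-1}$ points besides those returned by the call.
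\end{theorem}

\begin{proof}
Take $\delta:=\eps/4^z$. Let $Y_1$ be the union of the cells with at least $(1+2^z/\eps)m$ points, and let $Y_0:=X\setminus Y_1$. Output $Y_0\cup S_1$, where $S_1$ is a vanilla $\eps$-coreset of $Y_1$. By~\eqref{eq:far}, $|Y_0|\le2^{O(z)}km\eps^{-1}$.

Fix $C$ and the budgets, and let $y\in Y_1$. At least $2^zm/\eps$ points of the cell of $y$ are not among the $m$ points of $X$ farthest from $C$. Their total cost is at most $U$, so one of them, $y'$, satisfies $\dist^z(y',C)\le\eps U/(2^zm)$. Also $\dist^z(y,y')\le(2r)^z\le\eps U/(2^zm)$. The triangle inequality gives $\dist^z(y,C)\le\eps U/m$.

Consequently, removing weight at most $m$ from $Y_1$ or from $S_1$ lowers its cost by an amount in $[0,\eps U]$. Hence $\cost(Y_1,C)\le(1+\eps)U$ and
\[
 |U'-U|\le\eps\cost(Y_1,C)+\eps U\le3\eps U.
\]
Fact~\ref{fact:split} completes the proof.
\end{proof}

\section{Reduction II: Separated Groups}

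This reduction calls the vanilla algorithm in a space that holds several distant copies of $V$.

\begin{definition}[Separated copies]
Distance-preserving maps $\phi_0,\dots,\phi_\ell$ from $(V,\dist)$ to a metric space $(V',\dist')$ are \emph{$W$-separated copies} if $\dist'(\phi_i(x),\phi_j(y))\ge W$ whenever $i\ne j$ and $\dist(x,y)\le W$.
\end{definition}

For $V=\R^d$ we take $V'=\R^d$ and the translations $\phi_i(x)=x+2iWe_1$, where $e_1$ is a unit vector. The separated duplications that Jiang and Lou build for doubling, finite and graph metrics~\cite[Appendix~B]{JL25} also satisfy the definition.

\begin{theorem}\label{thm:two}
Suppose that, for all $\ell\le|A|$ and $W>0$, we have $W$-separated copies $\phi_0,\dots,\phi_\ell$ of $V$ in a space on which a vanilla algorithm is available. Given $X$ and $A$, a robust $\eps$-coreset can be computed with one call to this algorithm, for $O(k\log2k)$ centers and accuracy $\Theta(\eps)$, and $\tilde O(nk)$ further operations. Its size exceeds the output size of the call by at most $O_z(m\eps^{-2z}\log^z2k)$.
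\end{theorem}

\subsection{Proof of Theorem~\ref{thm:two}}

\paragraph{A Sufficient Condition for Robustness}
We refer to $Y_1,\dots,Y_\ell$ as \emph{groups} and write $n_i:=|Y_i|$. For $I\subseteq[\ell]=\{1,\dots,\ell\}$, let $Y_I:=\bigcup_{i\in I}Y_i$ and $S_I:=\bigcup_{i\in I}S_i$. Set
\[
  \lambda:=(\eps/z)\,(\Phi/m)^{1/z}.
\]

\begin{lemma}[Tolerating deleted groups implies robustness]\label{lem:robust}
Suppose that, for each $i\in[\ell]$, the group $Y_i$ has diameter at most $\lambda$ and $S_i$ has total weight $n_i$. Suppose also that, for every set $C$ of at most $k$ centers and every $I\subseteq[\ell]$ with $\sum_{i\in[\ell]\setminus I}n_i\le2m$,
\begin{equation}\label{eq:subset}
  |\cost(S_I,C)-\cost(Y_I,C)|\le\eta\,\big(\cost(Y_I,C)+\Phi\big).
\end{equation}
Then $Y_0\cup S_1\cup\dots\cup S_\ell$ is a robust $(4\eps+5\eta)$-coreset.
\end{lemma}

We prove this lemma in Section~\ref{sec:robust}.

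\paragraph{Forming the Groups}
The groups are unions of cells, chosen by the following standard procedure~\cite{AP90,LS93}.

\begin{lemma}[Ball growing]\label{lem:ball}
If $|A|<2^L$ and $\rho\ge0$, then $A$ can be partitioned into parts of diameter at most $4(L-1)\rho$ so that every point of $V$ is within distance $\rho$ of at most $L$ parts.
\end{lemma}
\begin{proof}
We work in rounds. At the start of a round, all points not yet in a part are \emph{active}. While an active point $a$ exists, let $B_j$ be the set of active points within distance $2j\rho$ of $a$, and take the least $j\ge0$ with $|B_{j+1}|\le2|B_j|$. Make $B_j$ a part and deactivate $B_{j+1}$.

By minimality $|B_j|\ge2^j$, so $j\le L-1$, which bounds the diameter. The points that stay active are more than $2\rho$ away from $B_j$, so no point of $V$ is within $\rho$ of two parts from the same round. Each round puts at least half of the remaining points into parts, so there are at most $L$ rounds.
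\end{proof}

\begin{algorithm}[ht]
\caption{Robust coreset from separated groups}\label{alg:two}
\begin{algorithmic}[1]
\State let $L\gets\lfloor\log_2|A|\rfloor+1$ and $\delta\gets\big(\eps^2/(12Lz^2)\big)^z$, and compute $r$, $F$ and the cells
\State let $Y_0\gets F$ and $Y\gets X\setminus F$; if $Y=\emptyset$, return $X$
\State partition $A$ into parts $A_i$ by Lemma~\ref{lem:ball} with $\rho\gets3zr/\eps$, and let $Y_i\gets\bigcup_{a\in A_i}P_a$
\State discard the parts with $Y_i=\emptyset$ and number the others $1,\dots,\ell$
\State pick $\Delta>0$ with $\Delta\ge\diam(Y)$, and $W$-separated copies $\phi_0,\dots,\phi_\ell$ for $W\gets3zn^{1/z}\Delta/\eps$
\State compute a vanilla $\eps$-coreset of $Y'\gets\bigcup_{i=1}^{\ell}\phi_i(Y_i)$ for $K\gets kL+|A|$ centers
\State write this coreset as $T'=\bigcup_{i=1}^{\ell}\phi_i(T_i)$, where $T_i$ is a weighted subset of $Y_i$
\State let $S_i$ be $T_i$ with its weights scaled to sum to $n_i$\label{line:scale}
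\State \Return $Y_0\cup S_1\cup\dots\cup S_\ell$
\end{algorithmic}
\end{algorithm}

Our construction is Algorithm~\ref{alg:two}. Its parameters satisfy $4L\rho=\lambda$, so
\[
\diam(Y_i)\le4(L-1)\rho+2r\le\lambda\qquad\text{for all }i\in[\ell].
\]
The next lemma is proved in Section~\ref{sec:alg}.

\begin{lemma}[Correctness of Algorithm~\ref{alg:two}]\label{lem:alg}
Each $T_i$ has total weight $(1\pm O(\eps))n_i$, so Line~\ref{line:scale} is well defined. Moreover, condition~\eqref{eq:subset} holds with $\eta=O(\eps)$.
\end{lemma}

\paragraph{Concluding Theorem~\ref{thm:two}}
By Lemmas~\ref{lem:robust} and~\ref{lem:alg}, the output is a robust $O(\eps)$-coreset. The call uses $K=O(k\log2k)$ centers, and~\eqref{eq:far} gives
\[
 |Y_0|\le\gamma m+\alpha m\,(12Lz^2/\eps^2)^z=O_z(m\eps^{-2z}\log^z2k).
\]
Ball growing takes $\tilde O(k^2)$ operations, and the other steps outside the call take $\tilde O(nk)$.\qed

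\medskip
Theorem~\ref{thm:main} follows by running both reductions in $\R^d$ and keeping the smaller output.

\subsection{Tolerating Deleted Groups Implies Robustness: Proof of Lemma~\ref{lem:robust}}\label{sec:robust}

Fix $C$ and the budgets. Below, $i$ ranges over $[\ell]$. Since $Y_i$ and $S_i$ both weigh $n_i$, we may assume that $h_i\le n_i$.

Let $s_i$ and $t_i$ be the least and the greatest distance from a point of $Y_i$ to $C$. As $t_i-s_i\le\lambda$,
\[
 t_i^z-s_i^z\le z\lambda t_i^{z-1}=\eps(\Phi/m)^{1/z}t_i^{z-1}\le\eps(t_i^z+\Phi/m),
\]
and therefore $t_i^z-s_i^z\le2\eps(s_i^z+\Phi/m)$. Put $\mu_i:=\min\{h_i,n_i-h_i\}$. Then $\sum_i\mu_i\le m$. Also $\sum_i\mu_is_i^z\le U$, because $Y_i$ retains weight at least $\mu_i$. Hence
\[
 E:=\sum_i\mu_i(t_i^z-s_i^z)\le2\eps(U+\Phi)\le4\eps U .
\]

Let $I:=\{i:h_i\le n_i/2\}$. Remove from each $Y_i$ the $h_i$ units of weight farthest from $C$. Let $b_i$ be the cost of the removed weight if $i\in I$, and the cost of the retained weight if $i\notin I$. Define $b_i'$ from $S_i$ in the same way. In every case the weight in question is exactly $\mu_i$, so $b_i,b_i'\in[\mu_is_i^z,\mu_it_i^z]$. By definition,
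\[
 U=\cost^{(h_0)}(Y_0,C)+\cost(Y_I,C)-\sum_{i\in I}b_i+\sum_{i\notin I}b_i,
\]
and the same identity holds for $U'$ with $S_I$ and $b_i'$ in place of $Y_I$ and $b_i$. In particular,
\[
 \cost(Y_I,C)\le U+\sum_ib_i\le2U+E\le4U.
\]
Each $i\notin I$ has $n_i<2h_i$, so these groups have at most $2m$ points in total and~\eqref{eq:subset} applies. Subtracting the two identities gives
\[
 |U'-U|\le\eta\,(4U+\Phi)+E\le(5\eta+4\eps)U .
\]
The lemma follows from Fact~\ref{fact:split}.\qed

\subsection{Correctness of Algorithm~\ref{alg:two}: Proof of Lemma~\ref{lem:alg}}\label{sec:alg}

Fix a point $y_i\in Y_i$ for each $i\in[\ell]$. Call a center \emph{admissible} if it is within distance $W$ of every point of $Y$. Each $y_i$ is admissible.

Let $C_1,\dots,C_\ell$ be nonempty sets of admissible centers with $\sum_i|C_i|\le K$. For $x\in Y_i$, the point $\phi_i(x)$ is within $W$ of $\phi_i(C_i)$ and at distance at least $W$ from every other $\phi_j(C_j)$. Applying the vanilla guarantee to $\bigcup_i\phi_i(C_i)$ therefore gives
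\begin{equation}\label{eq:separate}
 \sum_{i=1}^{\ell}\cost(T_i,C_i)\in(1\pm\eps)\sum_{i=1}^{\ell}\cost(Y_i,C_i).
\end{equation}

\paragraph{Weights of the Groups}
Fix $i$ and let $\tau$ be the total weight of $T_i$. Consider the $\ell\le K$ centers
\[
 C':=\{\phi_0(y_i)\}\cup\{\phi_j(y_j):j\in[\ell],\ j\ne i\},
\]
and let $D:=\dist'(\phi_i(y_i),C')\ge W$. As $\Delta\le\eps D/z$, every point of $\phi_i(Y_i)$ costs $(1\pm O(\eps))D^z$. The other groups contribute at most $\sum_j\cost(Y_j,\{y_j\})\le n\Delta^z\le\eps D^z$ to the cost of $Y'$. By~\eqref{eq:separate} with $C_j=\{y_j\}$, they contribute at most $2\eps D^z$ to the cost of $T'$. Thus
\[
 \cost(Y',C')=(1\pm O(\eps))\,n_iD^z,\qquad
 \cost(T',C')=(1\pm O(\eps))\,\tau D^z\pm2\eps D^z .
\]
These agree up to a factor $1\pm\eps$, and $n_i\ge1$, so $\tau=(1\pm O(\eps))n_i$.

Line~\ref{line:scale} thus changes each weight by a factor $1\pm O(\eps)$. Hence~\eqref{eq:separate} also holds with $S_i$ in place of $T_i$ and $O(\eps)$ in place of $\eps$.

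\paragraph{Deleting Groups}
Fix $C$ and $I$ as in~\eqref{eq:subset}. If $\dist(Y,C)\ge z\Delta/\eps$, then all points of $Y$ have the same cost up to a factor $1+O(\eps)$. Since $S_I$ and $Y_I$ have equal weight, \eqref{eq:subset} follows.

Otherwise, discard the centers of $C$ that are not nearest to any point of $Y$, which changes no cost on $Y$. Each remaining center is within $z\Delta/\eps+2\Delta\le W$ of every point of $Y$, so it is admissible. For $a\in A$, let $c(a)$ be a nearest remaining center, and define
\[
 C_i:=\begin{cases}
 \{c\in C:\dist(c,A_i)\le\rho\}\cup\{c(a):a\in A_i\}&\text{if }i\in I,\\
 \{y_i\}&\text{if }i\notin I.
 \end{cases}
\]
By Lemma~\ref{lem:ball}, $\sum_i|C_i|\le kL+|A|=K$.

Let $i\in I$, $a\in A_i$ and $x\in P_a$. If $\dist(x,C)\le\rho-r$, then a center nearest to $x$ lies in $C_i$. If not, then $\dist(x,C)>\rho-r\ge2zr/\eps$, and $\dist(x,c(a))\le\dist(x,C)+2r$. Since $C_i\subseteq C$, in both cases
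\[
 \dist(x,C)\le\dist(x,C_i)\le(1+\eps/z)\dist(x,C).
\]
The groups outside $I$ have total weight at most $2m$, in the data and in the coreset alike. With the centers $y_i$, they cost at most $2m\lambda^z\le2\eps\Phi$ in each. Therefore
\begin{align*}
 \sum_i\cost(S_i,C_i)&=(1\pm O(\eps))\cost(S_I,C)\pm2\eps\Phi,\\
 \sum_i\cost(Y_i,C_i)&=(1\pm O(\eps))\cost(Y_I,C)\pm2\eps\Phi .
\end{align*}
By the rescaled form of~\eqref{eq:separate}, the left-hand sides agree up to a factor $1\pm O(\eps)$. This gives~\eqref{eq:subset} with $\eta=O(\eps)$.\qed

\end{document}
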